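\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\numberwithin{equation}{section}

\begin{document}

\title[Elasticities in transfer Krull monoids]{Sets of Elasticities in Transfer Krull Monoids:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, transfer Krull monoids, sets of lengths, elasticities}
\subjclass[2020]{20M13, 13A05, 13F05}

\begin{abstract}
Geroldinger and Zhong proved that transfer Krull monoids are fully elastic. We give a short and elementary proof of this theorem. After a reduction to finitely many prime divisors, the elements of elasticity at least $q$ form, together with the identity, a finitely generated monoid. An extremal generator of this monoid has elasticity exactly $q$.
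\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Transfer Krull monoids are the monoids whose factorizations are governed, through a weak transfer homomorphism, by those of a commutative Krull monoid. The nonzero elements of a commutative Krull domain form such a monoid. So do the regular elements of a bounded hereditary noetherian prime ring whose stably free right ideals are free (\cite[Theorem 4.4]{Sm}).

In these monoids an element can have factorizations into irreducibles of several lengths. The longest length divided by the shortest is the elasticity of the element, and the supremum of these quotients is the elasticity $\rho(H)$ of the monoid $H$. Geroldinger and Zhong \cite[Theorem 3.1]{GZ} showed that each rational $q$ with $1\le q<\rho(H)$ is the elasticity of some element. Their proof determines the longest and shortest lengths along a two-parameter family of elements. The purpose of this note is to replace that computation by an extremal argument.

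The idea is as follows. One may assume that the elements are vectors in $\N_0^d$, and we compare their directions lexicographically. Among the elements of elasticity at least $q>1$ there is one of largest direction, say $b$. Some irreducible element $u$ has a still larger direction. If the elasticity of $b$ exceeded $q$, then adding $u$ to a large multiple of $b$ would increase the direction and keep the elasticity above $q$. Hence $b$ has elasticity $q$.

Section \ref{sec:2} contains the definitions. In Section \ref{sec:3} we discuss earlier work and prove the theorem (Theorem \ref{3.1}). The only tool is the lemma of Gordan and Dickson, whose proof is included.

\section{Background on sets of lengths and transfer Krull monoids}\label{sec:2}

\subsection{Notation.}
We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For a set $P$, let $\N_0^{(P)}$ be the additive monoid of finitely supported vectors $c=(c_p)_{p\in P}$ with entries in $\N_0$. It is ordered componentwise by $\le$, and we put $|c|=\sum_{p}c_p$. A submonoid $S\subset\N_0^{(P)}$ is \emph{saturated} if $b-a\in S$ whenever $a,b\in S$ and $a\le b$. For example, the solutions in $\N_0^d$ of a system of homogeneous linear equations form a saturated submonoid.

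\subsection{Atomic monoids and sets of lengths.}
All monoids are cancellative, but they need not be commutative. Let $H$ be a monoid with unit group $H^\times$. An \emph{atom} is a non-unit that is not a product of two non-units, and $H$ is \emph{atomic} if each non-unit is a product of atoms. The \emph{set of lengths} $\mathsf L(a)$ of a non-unit $a$ consists of all $k$ such that $a$ is a product of $k$ atoms. Units have the set of lengths $\{0\}$, and we put $\mathcal L(H)=\{\mathsf L(a)\mid a\in H\}$. Concatenation of factorizations gives
\begin{equation}\label{eq:sum}
\mathsf L(a)+\mathsf L(b)\subset\mathsf L(ab)\qquad\text{for all } a,b\in H .
\end{equation}

\subsection{Commutative Krull monoids.}\label{sec:2.3}
A commutative monoid $B$ is a \emph{Krull monoid} if there is a homomorphism $\varphi\colon B\to\N_0^{(P)}$ such that $\varphi(a)\le\varphi(b)$ implies $a\mid b$ (see \cite[Theorem 2.4.8]{GHK} for equivalent definitions). The image $\varphi(B)$ is then saturated. It is isomorphic to $B/B^\times$, so that $\mathcal L(B)=\mathcal L(\varphi(B))$. These sets of lengths are finite, because a vector $c$ is not a sum of more than $|c|$ nonzero vectors.

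\subsection{Transfer Krull monoids.}\label{sec:2.4}
An atomic monoid $H$ is a \emph{transfer Krull monoid} if it has a \emph{weak transfer homomorphism} to a commutative Krull monoid $B$. This means a homomorphism $\theta\colon H\to B$ with the following two properties.
\begin{itemize}
\item[\bf(T1)] $B=\theta(H)B^\times$ and $\theta^{-1}(B^\times)=H^\times$.
\item[\bf(WT2)] If $\theta(a)$ is a product of atoms $v_1,\ldots,v_n$ of $B$, then $a$ is a product of $n$ atoms of $H$ whose images agree with $v_1,\ldots,v_n$ up to order and units.
\end{itemize}
In this situation $\mathcal L(H)=\mathcal L(B)$ (\cite[Lemma 2.7]{BS}). Indeed, the two properties give $\mathsf L(\theta(a))\subset\mathsf L(a)$ for all $a\in H$. In particular, $\theta$ maps atoms to atoms, which gives the opposite inclusion. By (T1), every element of $B$ is associated to some $\theta(a)$.

\section{The set of elasticities}\label{sec:3}

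Let $H$ be an atomic monoid whose sets of lengths are finite. The \emph{elasticity} of a non-unit $a$ and that of $H$ are
\[
\rho(a)=\frac{\max\mathsf L(a)}{\min\mathsf L(a)}\qquad\text{and}\qquad\rho(H)=\sup\{\rho(a)\mid a\in H\},
\]
where units have elasticity $1$ and $\rho(H)$ may be infinite. The monoid is \emph{fully elastic} if each $q\in\Q$ with $1\le q<\rho(H)$ equals $\rho(a)$ for some $a\in H$. This property depends only on $\mathcal L(H)$.

The notion goes back to Chapman, Holden, and Moore \cite{CHM}. Finite generation alone does not imply it, as numerical monoids show (\cite{CHM,BOP}). Baginski et al.\ \cite{BCCKW} established it for commutative monoids that have a prime element and an element of elasticity $\rho(H)$. In that case multiplication by the prime simply translates sets of lengths.

A Krull monoid may have no prime element. Geroldinger and Zhong use instead an atom $b$ with half-factorial support, supplied by \cite[Lemma 5.4]{GSZ}, and an element $a$ of maximal elasticity. By means of a partition lemma for integers and an exchange argument, they obtain piecewise formulas for the elasticities of suitable powers of $a^kb^\ell$ (\cite[Lemmas 3.2--3.4]{GZ}). Zhong \cite{Zh} extended this method to locally finitely generated monoids. These are the two earlier proofs of the following theorem that we know of.

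\begin{theorem}[Geroldinger--Zhong]\label{3.1}
If $H$ is a transfer Krull monoid, then $H$ is fully elastic.
\end{theorem}

Several ingredients of our proof are known. The reduction to finite support and the use of a suitable atom in place of a prime are taken from \cite{GZ}. Finite generation of a monoid of pairs of factorizations is the classical way to show that the elasticity of a finitely generated monoid is attained (compare \cite{AACS} and \cite[Theorem 3.1.4]{GHK}), and it is also used in \cite{GZ,Zh}. The integer $f(c)$ defined below occurs as an exponent in the computation with a prime element (see, e.g., \cite{GM}). What we add is to build the inequality $\rho\ge q$ into the monoid of pairs and to obtain equality from extremality. No formula for lengths and no element of maximal elasticity is then needed.

We prove two lemmas and then deduce the theorem. The first lemma is the classical one of Gordan and Dickson \cite{Di}.

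\begin{lemma}\label{3.2}
Let $S\subset\N_0^d$ be a saturated submonoid. The atoms of $S$ are the minimal elements of $S\setminus\{0\}$. They generate $S$, and there are only finitely many of them.
\end{lemma}

\begin{proof}
If $a\le b$ are distinct nonzero elements of $S$, then $b=a+(b-a)$ is a sum of two nonzero elements of $S$. Conversely, such a sum is not minimal. This identifies the atoms, and induction on $|b|$ shows that each $b\in S$ is a sum of atoms. Every infinite sequence in $\N_0$ has an infinite non-decreasing subsequence. Applying this to the $d$ coordinates in turn, we find two distinct comparable elements in any infinite subset of $\N_0^d$. Hence the set of atoms is finite.
\end{proof}

\begin{lemma}\label{3.3}
Let $S\subset\N_0^d$ be a saturated submonoid, $a\in S$, and $q\in\Q$ with $1<q\le\rho(a)$. Then $\rho(b)=q$ for some $b\in S$.
\end{lemma}

\begin{proof}
Write $q=r/s$ with $r,s\in\N$, and define $f\colon S\to\Z$ by
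\[
f(c)=s\max\mathsf L(c)-r\min\mathsf L(c).
\]
For $c\ne0$, the numbers $f(c)$ and $\rho(c)-q$ have the same sign. By \eqref{eq:sum} we have $f(c+c')\ge f(c)+f(c')$. Thus
\[
T=\{c\in S\mid f(c)\ge0\}
\]
is a submonoid of $S$, and it contains $a\neq 0$.

\smallskip
\noindent{\bf Step 1.} \emph{The monoid $T$ is finitely generated.}
Let $u_1,\ldots,u_n$ be the atoms of $S$. The solutions $(x,y,m)\in\N_0^n\times\N_0^n\times\N_0$ of the homogeneous linear system
\[
\sum_{i=1}^n x_iu_i=\sum_{i=1}^n y_iu_i,\qquad s|x|-r|y|=m
\]
form a finitely generated monoid $R$, by Lemma \ref{3.2}. For any solution, the element $c=\sum x_iu_i$ has factorizations of lengths $|x|$ and $|y|$, so $f(c)\ge m\ge0$. Conversely, every $c\in T$ arises in this way: take a longest factorization for $x$, a shortest one for $y$, and $m=f(c)$. Hence $T$ is a homomorphic image of $R$.

\smallskip
\noindent{\bf Step 2.} \emph{An extremal generator of $T$ has elasticity $q$.}
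Call $\overline c=c/|c|\in\Q^d$ the \emph{direction} of a nonzero $c\in S$. We compare directions in the lexicographic order $\prec$ of $\Q^d$, which is total and is preserved by translations and by multiplication with positive rationals. The direction of a sum $c=c_1+\ldots+c_k$ of nonzero elements is a weighted mean with positive weights:
\begin{equation}\label{eq:mean}
\overline c=\sum_{i=1}^k\frac{|c_i|}{|c|}\,\overline{c_i}\,.
\end{equation}
From a finite set of nonzero generators of $T$, choose $b$ with the largest direction. By \eqref{eq:mean}, no nonzero element of $T$ has a larger direction than $b$.

Let $u$ be an atom of $S$ whose direction is largest among all atoms. Two vectors with the same direction are comparable under $\le$, so distinct atoms have distinct directions by Lemma \ref{3.2}. Since $\rho(b)\ge q>1$, the element $b$ has two different factorizations, and one of them must contain an atom other than $u$. Therefore $\overline b\prec\overline u$ by \eqref{eq:mean}.

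Again by \eqref{eq:mean}, the element $rb+u$ has a larger direction than $b$, so it does not lie in $T$. Since $f(u)=s-r$, we obtain
\[
0>f(rb+u)\ge rf(b)+s-r>r\bigl(f(b)-1\bigr).
\]
As $f(b)$ is a non-negative integer, this forces $f(b)=0$, that is, $\rho(b)=q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{3.1}}]
By Subsections \ref{sec:2.3} and \ref{sec:2.4}, we may assume that $H$ is a saturated submonoid of some $\N_0^{(P)}$. The identity has elasticity $1$, so let $q\in\Q$ with $1<q<\rho(H)$. Choose $a\in H$ with $\rho(a)>q$, and let $P_0\subset P$ be its support, which is finite. The elements of $H$ supported on $P_0$ form a saturated submonoid $S\subset\N_0^{P_0}$ containing $a$. Every summand in $H$ of an element of $S$ lies in $S$, so the elements of $S$ have the same factorizations in $S$ as in $H$. Lemma \ref{3.3} now gives an element of elasticity $q$.
\end{proof}

\begin{remark}\label{3.4}
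The same argument proves Zhong's criterion for full elasticity in \cite[Theorem 1.1]{Zh}. Let $H$ be commutative and \emph{locally finitely generated}, meaning that the divisors of the powers of any given element form a finitely generated monoid modulo units. The criterion says that $H$ is fully elastic if the limits $\lim_{n\to\infty}\rho(b^n)$, for non-units $b$, have infimum $1$.

Let $1<q=r/s<\rho(H)$, and define $f$ as before. Choose non-units $a,b$ with $\lim_{n\to\infty}\rho(b^n)<q<\rho(a)$. By \eqref{eq:sum} we have $\rho(b^\ell)\le\rho(b^{\ell n})$ for all $\ell,n\in\N$, so $f(b^\ell)<0$ for all $\ell\in\N$. Passing to the divisors of the powers of $ab$ modulo units, we may assume that $H^\times=\{1\}$ and that $H$ has finitely many atoms $u_1,\ldots,u_n$. By cancellativity, the tuples $(k,\ell,x,y,m)$ with
\[
a^kb^\ell=\prod_{i=1}^n u_i^{x_i}=\prod_{i=1}^n u_i^{y_i}\qquad\text{and}\qquad s|x|-r|y|=m
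\]
form a saturated submonoid of $\N_0^{2n+3}$. Hence its projection $T=\{(k,\ell)\mid f(a^kb^\ell)\ge0\}$ is finitely generated. It contains $(1,0)$, and all its nonzero elements have $k\ge1$. Choose a nonzero $(k,\ell)\in T$ with $\ell/k$ maximal, and put $N=-f(b)\in\N$. Then $(Nk,N\ell+1)\notin T$, so $0>Nf(a^kb^\ell)-N$. Thus $f(a^kb^\ell)=0$ and $\rho(a^kb^\ell)=q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AACS}
D.D. Anderson, D.F. Anderson, S.T. Chapman, and W.W. Smith, \emph{Rational elasticity of factorizations in Krull domains}, Proc. Amer. Math. Soc. \textbf{117} (1993), 37--43.

\bibitem{BS}
N.R. Baeth and D. Smertnig, \emph{Factorization theory: From commutative to noncommutative settings}, J. Algebra \textbf{441} (2015), 475--551.

\bibitem{BCCKW}
P. Baginski, S.T. Chapman, C. Crutchfield, K.G. Kennedy, and M. Wright, \emph{Elastic properties and prime elements}, Results Math. \textbf{49} (2006), 187--200.

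\bibitem{BOP}
T. Barron, C. O'Neill, and R. Pelayo, \emph{On the set of elasticities in numerical monoids}, Semigroup Forum \textbf{94} (2017), 37--50.

\bibitem{CHM}
S.T. Chapman, M.T. Holden, and T.A. Moore, \emph{Full elasticity in atomic monoids and integral domains}, Rocky Mountain J. Math. \textbf{36} (2006), 1437--1455.

\bibitem{Di}
L.E. Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem{GHK}
A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

\bibitem{GM}
A. Geroldinger and Z. Mesyan, \emph{Factorization in finitely-presented monoids}, arXiv:2509.01037.

\bibitem{GSZ}
A. Geroldinger, W.A. Schmid, and Q. Zhong, \emph{Systems of sets of lengths: transfer Krull monoids versus weakly Krull monoids}, in: Rings, Polynomials, and Modules, Springer, 2017, 191--235.

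\bibitem{GZ}
A. Geroldinger and Q. Zhong, \emph{Sets of arithmetical invariants in transfer Krull monoids}, J. Pure Appl. Algebra \textbf{223} (2019), 3889--3918; arXiv:1805.02911.

\bibitem{Sm}
D. Smertnig, \emph{Factorizations in bounded hereditary noetherian prime rings}, Proc. Edinb. Math. Soc. \textbf{62} (2019), 395--442.

\bibitem{Zh}
Q. Zhong, \emph{On elasticities of locally finitely generated monoids}, J. Algebra \textbf{534} (2019), 145--167; arXiv:1807.11523.

\end{thebibliography}

\end{document}
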